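\documentclass[11pt]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{example*}{Example}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\Xh}{X_{\mathrm h}}
\newcommand{\Xd}{X_{\mathrm d}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Cov}{Cov}

\title[A structure theorem with decay of correlations]{A Furstenberg--Zimmer theorem with decay of correlations for stationary actions}
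\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every stationary action of a locally compact second countable group has a smallest factor relative to which correlations decay along the random walk. This factor is a tower of extensions that are isometric on average. The result refines Edeko's structure theorem. We also identify the distal factor of that theorem as the largest pointwise distal factor, and show that the extension above it is relatively metrically ergodic. Two examples rule out the natural further strengthenings.
\end{abstract}

\maketitle

The theorem of Furstenberg \cite{Fu77} and Zimmer \cite{Zi76a,Zi76b} presents a measure-preserving action as a weakly mixing extension of a distal one. Much of its strength comes from the concrete meaning of these two words. Weak mixing means that conditional correlations tend to zero on average. Distality means that, off a null set, distinct points never come arbitrarily close. For a random walk with law $m$ on a group $G$, the natural measures are not invariant but only stationary, and Edeko \cite{Ed} proved a structure theorem for them.

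\begin{theorem*}[Edeko]
Every extension $X\to Z$ of stationary $(G,m)$-actions factors as $X\to\Xd\to Z$, where $X\to\Xd$ is weakly mixing and $\Xd\to Z$ is distal and relatively measure-preserving.
\end{theorem*}

Here weak mixing is defined by the ergodicity of products with relatively measure-preserving extensions. For stationary actions, this no longer implies that correlations decay.

\begin{example*}
Let $G=\mathrm{SL}_2(\R)$ act on the circle $X$ of rays in $\R^2$, and let $m$ be bi-$\mathrm{SO}(2)$-invariant with full support. Normalized arc length $\mu$ is stationary for $m$ and for its reflection. By Moore's ergodicity theorem the action is weakly mixing, so the theorem above holds with $\Xd$ a point. Yet a large element of $G$ sends most of one half of the circle close to some ray, and most of the other half close to the opposite ray. The walk therefore never forgets in which half it started. Moreover, $X\times X$ is not ergodic, since the sign of $\det(x,x')$ is invariant.

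The angle $d$ explains this behavior. Every $g\in G$ maps the shorter arc $J$ between $x$ and $x'$ onto the shorter arc between $gx$ and $gx'$, and $\int\mu(gJ)\dd m(g)=\mu(J)$. Hence
\begin{equation}\label{eq:harm}
\int_G d(gx,gx')\dd m(g)=d(x,x').
\end{equation}
\end{example*}

We prove that metrics of this kind are the only obstruction. Call an extension $X\to Z$ \emph{decorrelating} if for all $\phi,f\in L^\infty(X)$
\begin{equation}\label{eq:decor}
\lim_{N\to\infty}\frac1N\sum_{n=1}^N\int_G\big\|\Cov_Z(\phi,f\circ g)\big\|_{L^2}^2\dd m^{*n}(g)=0,
\end{equation}
where $\Cov_Z(\phi,\psi)=\E_Z(\phi\psi)-\E_Z(\phi)\E_Z(\psi)$. Call it \emph{$m$-isometric} if it is generated by a bounded separable pseudometric on the fibers that satisfies \eqref{eq:harm}, and \emph{$m$-distal} if it is a tower of such extensions. Our main result, Theorem \ref{thm:main}, has the same hypotheses as Edeko's. In particular, it requires no ergodicity and no moment or regularity condition on $m$.

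\begin{theorem*}
Every extension $X\to Z$ of stationary $(G,m)$-actions factors canonically as
\[
X\longrightarrow\Xh\longrightarrow\Xd\longrightarrow Z
\]
with the following properties.
\begin{enumerate}
\item[(i)] The extension $X\to\Xh$ is decorrelating and $\Xh\to\Xd$ is $m$-distal. Every intermediate factor over which $X$ is decorrelating contains $\Xh$.
\item[(ii)] The extension $X\to\Xd$ is weakly mixing and even relatively metrically ergodic, and $\Xd\to Z$ is distal and relatively measure-preserving. Every intermediate factor that is pointwise distal over $Z$ is contained in $\Xd$.
\end{enumerate}
\end{theorem*}

For measure-preserving actions $\Xh=\Xd$, and one recovers the classical theorem together with both interpretations recalled above. In the example, $\Xh=X$.

Topological dynamics suggests a more ambitious statement. Call an action \emph{strictly PI} if it is a tower of $m$-proximal and isometric extensions over a point, and \emph{PI} if it has a strictly PI $m$-proximal extension. For admissible $m$, the structure theorem of Furstenberg and Glasner \cite{FG} can be combined with \cite{Ed}. It follows that every stationary action has an $m$-proximal extension whose stationary self-join is relatively ergodic over a strictly PI factor. One would like to dispense with the auxiliary extension. We show that this is impossible, even if only one half of the conclusion is demanded (Examples \ref{ex:one} and \ref{ex:two}).

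\begin{theorem*}
\begin{enumerate}
\item[(a)] For some finitely supported symmetric random walk on a countable group, there is an ergodic $m$-isometric action that is not decorrelating over any strictly PI factor.
\item[(b)] For some symmetric random walk on a countable group, there is a decorrelating action whose stationary self-join is not relatively ergodic over any PI factor.
\end{enumerate}
\end{theorem*}

The dichotomy between weak mixing and isometric factors for a single stationary action is due to Bj\"orklund \cite{Bj}; see also \cite{GW}. Its relative version is the heart of \cite{Ed}, which also announces an equivalent result of Bader and Vigder that we have not seen. We use Edeko's theorem as an input. Relative metric ergodicity was introduced by Bader and Furman \cite{BF}, who proved it for pairs of Poisson boundaries. Glasner and Weiss \cite[Problem 1.4]{GW} asked for a nonsingular action that is weakly mixing but not metrically ergodic; see also \cite{TZ}. By part (ii), no such action is stationary. The pointwise description of distality goes back to Parry \cite{Pa} and Zimmer \cite{Zi76b} for invariant measures, and Furstenberg \cite{Fu98} showed that stationary measures of compact distal flows are invariant.

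Several ideas in the proofs are borrowed. Deducing invariance from vanishing entropy is the idea of Ledrappier's invariance principle \cite{Le,Le26}. We combine it with the Rokhlin--Sinai construction of partitions, in the form used by Blanchard, Host and Ruette \cite{BHR}. Metrics satisfying \eqref{eq:harm} are a familiar device in one-dimensional random dynamics, see for instance \cite{DKNP}. That separable measurable pseudometrics can be restricted to singular couplings is part of the theory of admissible metrics \cite{VZP}.

\medskip
\textbf{Organization.} Section \ref{sec:review} recalls the definitions behind Edeko's theorem, and Section \ref{sec:metrics} prepares the work with pseudometrics on fibers. Section \ref{sec:distal} treats pointwise distal extensions. Section \ref{sec:dichotomy} proves the dichotomy between decorrelating and $m$-isometric extensions. The structure theorem is assembled in Section \ref{sec:main}, and Section \ref{sec:examples} contains the two examples.

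\medskip
\textbf{Terminology \& assumptions.} Throughout, $G$ is locally compact and second countable, and $m$ is a Borel probability measure whose support generates a dense subgroup. As in \cite{Ed}, a \textbf{stationary action} is a nonsingular Borel action on a standard probability space $(X,\mu)$ with $m*\mu=\mu$. The measures on $Y$ and $Z$ are called $\nu$ and $\zeta$. Functions are real-valued.

We identify factors of $X$ with invariant $\sigma$-algebras modulo null sets, and write $Y\le Y'$ and $Y\vee Y'$ accordingly. Factor maps are taken to be Borel and strictly equivariant, which is possible after removing an invariant null set \cite[Appendix B]{Zi84}. For an extension $\pi\colon X\to Z$, we denote the disintegration by $(\mu_z)$ and the conditional expectation by $\E_Z$, and we put
\[
\lambda=\mu\otimes_Z\mu=\int\mu_z\otimes\mu_z\dd\zeta(z).
\]
This measure is nonsingular for the diagonal action, but in general not stationary. A \textbf{coupling over $Z$} is a probability measure on $X\times_ZX$ with both marginals equal to $\mu$. All the measures $m^{*n}*\lambda$ are couplings over $Z$.

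On any $G$-space we write $PF=\int F\circ g\dd m(g)$. If $F$ is bounded and $PF=F$ almost everywhere for a stationary measure $\theta$, then
\begin{equation}\label{eq:variance}
\iint|F\circ g-F|^2\dd\theta\dd m(g)=2\int F^2\dd\theta-2\int F\cdot PF\dd\theta=0.
\end{equation}
For a nonsingular action and bounded $F$, the map $g\mapsto F\circ g$ is continuous into $L^1$ \cite[Theorem 2.1]{Ed}. In that case, invariance under $m$-a.e.\ $g$ therefore implies invariance under $G$.

Finally, $(\Omega,\PP)=(G^\N,m^{\otimes\N})$, the shift on $\Omega$ is $S$, and $w_n=\omega_n\cdots\omega_1$. The \textbf{conditional measures} of $\mu$ form the essentially unique measurable family of probability measures with $\mu_\omega=\omega_1\mu_{S\omega}$ and $\int\mu_\omega\dd\PP=\mu$. For each Borel set $A$ one has $\omega_1\cdots\omega_n\mu(A)\to\mu_\omega(A)$ almost surely.

\section{The structure theorem with weak mixing}\label{sec:review}

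We first fix the notions taken from \cite{Ed} and \cite{FG}. An extension $X\to Z$ is a \textbf{tower} of extensions of a given kind if there is an increasing family of factors $(Y_\alpha)_{\alpha\le\eta}$, indexed by ordinals, with the following properties: $Y_0=Z$ and $Y_\eta=X$, every $Y_{\alpha+1}\to Y_\alpha$ is of the given kind, and at limit ordinals $Y_\alpha$ is generated by its predecessors. Since $L^2(X)$ is separable, we may take $\eta$ countable.

\begin{definition}
An extension $X\to Z$ of nonsingular actions is called
\begin{enumerate}
\item[(i)] \textbf{ergodic} if every invariant function on $X$ is $Z$-measurable;
\item[(ii)] \textbf{relatively measure-preserving} if for each $g$ one has $g\mu_z=\mu_{gz}$ for a.e.\ $z$, or equivalently, if all derivatives $\mathrm dg\mu/\mathrm d\mu$ are $Z$-measurable;
\item[(iii)] \textbf{weakly mixing} if $X\times_ZY\to Z$ is ergodic whenever $Y\to Z$ is ergodic and relatively measure-preserving;
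\item[(iv)] \textbf{isometric} if the invariant finitely generated $L^\infty(Z)$-submodules of $L^\infty(X)$ have dense union in $L^2(X)$, and \textbf{distal} if it is a tower of isometric extensions.
\end{enumerate}
An extension of stationary actions is called
\begin{enumerate}
\item[(v)] \textbf{$m$-proximal} if $(X,\mu_\omega)\to(Z,\zeta_\omega)$ is almost surely an isomorphism;
\item[(vi)] \textbf{join-ergodic} if, for the stationary self-join $\int\mu_\omega\otimes_Z\mu_\omega\dd\PP(\omega)$, every function on $X\times_ZX$ that is invariant under $m$-a.e.\ $g$ is $Z$-measurable.
\end{enumerate}
An action has one of these properties if its extension over a point does.
\end{definition}

\begin{theorem}[{\cite[Theorem 6.1]{Ed}}]\label{thm:edeko}
Every extension $X\to Z$ of stationary actions has an intermediate factor $\Xd$ such that $X\to\Xd$ is weakly mixing and $\Xd\to Z$ is distal and relatively measure-preserving.
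\end{theorem}

From now on, $\pi\colon X\to Z$ is an extension of stationary actions.

\section{Pseudometrics over a factor}\label{sec:metrics}

When the base of an extension is enlarged, the new measure on pairs is usually singular to $\lambda$. Identities that hold $\lambda$-almost everywhere then seem to be lost. The purpose of this section is to show that they survive for separable pseudometrics.

\begin{definition}
A \textbf{pseudometric over $Z$} is a Borel function $d\colon X_0\times_ZX_0\to[0,\infty)$, where $X_0\subset X$ is a conull Borel set, that restricts to a separable pseudometric on each fiber of $X_0$. A statement holds \textbf{for all pairs} if it holds on $X_1\times_ZX_1$ for some conull Borel set $X_1$. We call $d$ \textbf{trivial} if $d=0$ for all pairs, and a \textbf{metric} if $d(x,x')>0$ for all pairs with $x\ne x'$.
\end{definition}

A statement that holds for all pairs holds almost everywhere for every coupling over $Z$. We shrink $X_0$ without comment. In particular, we may assume that for every $x\in X_0$ one has $gx\in X_0$ for $m$-a.e.\ $g$. Indeed, by stationarity the points violating this form a null set, and we remove such points countably many times.

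\begin{lemma}\label{lem:metric}
Let $d$ be a pseudometric over $Z$.
\begin{enumerate}
\item[(i)] There are Borel functions $u_j\ge0$ on $X$, $j\in\N$, such that $u_j\le\sup d$, $\inf_ju_j=0$ almost everywhere, and for all pairs
\[
\sup_i|u_i(x)-u_i(x')|=d(x,x')\le u_j(x)+u_j(x')\qquad(j\in\N).
\]
\item[(ii)] If a Borel function on $X_0\times_ZX_0$ is jointly $d$-continuous on each fiber and vanishes $\lambda$-a.e., then it vanishes for all pairs.
\item[(iii)] For $\epsilon>0$ and a.e.\ $z$, one has $\mu_z\otimes\mu_z\{d<\epsilon\}>0$. If $d$ agrees $\lambda$-a.e.\ with a function of $z$, then $d$ is trivial.
\item[(iv)] If $d$ is bounded and $\epsilon>0$, there is a finite sum $F$ of products $f\otimes f'$ of bounded Borel functions such that $\int|d-F|\dd\theta\le\epsilon$ for every coupling $\theta$ over $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call $x\in X_0$ regular if every $d$-ball around $x$ has positive $\mu_{\pi x}$-measure. By separability, the other points of a fiber are covered by countably many null balls. So almost every point is regular.

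Choose a Borel map $s\colon Z\times[0,1]\to X$ such that $s(z,\cdot)$ sends Lebesgue measure to $\mu_z$. If $x$ is regular and $t_1,t_2,\dots$ are independent and uniform in $[0,1]$, then $\inf_jd(x,s(\pi x,t_j))=0$ almost surely. By Fubini's theorem, one sequence $(t_j)$ works for almost every $x$. Put $u_j(x)=d(x,s(\pi x,t_j))$. The triangle inequality gives (i).

For (ii), let $x,x'$ be regular points over some $z$ for which the function vanishes $\mu_z\otimes\mu_z$-a.e. Every product of balls around $x$ and $x'$ contains a zero, so $(x,x')$ is a zero. Part (iii) follows from regularity and (ii).

For (iv), let $A_j$ be the set where $j$ is the first index with $u_j<\epsilon/2$. For all pairs with $x\in A_j$ we have $|d(x,x')-u_j(x')|\le\epsilon/2$. Take $F=\sum_{j\le J}\one_{A_j}\otimes u_j$, where $J$ is so large that $\mu(\bigcup_{j>J}A_j)\sup d\le\epsilon/2$.
\end{proof}

We call the $u_j$ \textbf{coordinates} of $d$. If $Z\le Y\le X$, then $d$ restricts to a pseudometric over $Y$. By (i),
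\begin{equation}\label{eq:coord}
d\text{ is trivial over }Y\iff\text{all }u_j\text{ are }Y\text{-measurable}.
\end{equation}

\section{Pointwise distal extensions}\label{sec:distal}

The following definition mentions neither invariant measures nor towers, and it only involves typical trajectories of the walk.

\begin{definition}
The extension $\pi$ is \textbf{pointwise distal} if there is a metric $d$ over $Z$ such that for almost every $\omega$
\[
\liminf_{n\to\infty}d(w_nx,w_nx')>0\qquad\text{for all pairs with }x\ne x'.
\]
The conull set implicit in this condition may depend on $\omega$.
\end{definition}

\begin{theorem}\label{thm:distal}
The following are equivalent.
\begin{enumerate}
\item[(a)] $\pi$ is distal.
\item[(b)] $\pi$ is pointwise distal.
\item[(c)] $\pi$ is distal and relatively measure-preserving.
\end{enumerate}
Moreover, a weakly mixing extension has no nontrivial intermediate factor that is pointwise distal over the base.
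\end{theorem}

The main step is to obtain relative invariance of the measure. It rests on a version of Pinsker's formula for a $\sigma$-algebra that is only sub-invariant. For a measure-preserving map $T$ and a finite partition $\xi$, write $\xi_n=T^{-n}\xi$ and $\xi_k^N=\xi_k\vee\dots\vee\xi_N$.

\begin{lemma}\label{lem:entropy}
Let $T$ preserve a probability measure, let $\cG$ be a $\sigma$-algebra with $T^{-1}\cG\subset\cG$, and let $\xi$ be a finite partition. For $k\ge1$ put
\[
\Delta_k(\xi,\cG)=\sup_{N\ge k}\Big(H(\xi_k^N\mid T^{-1}\cG)-H(\xi_k^N\mid\cG)\Big).
\]
Then $\Delta_1(\xi,\cG)\le H(\xi\mid\xi_1^\infty\vee\cG)$, and $\Delta_k(\xi,\cG)\to0$ as $k\to\infty$.
\end{lemma}

\begin{proof}
Put $a_k=H(\xi_k\mid\xi_{k+1}^\infty\vee\cG)$ and $b_k=H(\xi_k\mid\xi_0^{k-1}\vee\cG)$. Since $T^{-1}\cG\subset\cG$, these sequences decrease to limits $a$ and $b$. Expanding $H(\xi_0^N\mid\cG)$ by the chain rule in both orders gives $\sum_{k\le N}b_k\ge\sum_{k\le N}a_k$. Hence $b\ge a$.

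By the chain rule, the difference in the definition of $\Delta_k$ increases with $N$. It equals
\begin{align*}
H(\xi_{k-1}^{N-1}\mid\cG)-H(\xi_k^N\mid\cG)
&=H(\xi_{k-1}\mid\xi_k^N\vee\cG)-H(\xi_N\mid\xi_{k-1}^{N-1}\vee\cG)\\
&\le H(\xi_{k-1}\mid\xi_k^N\vee\cG)-b_N.
\end{align*}
Letting $N\to\infty$ yields $\Delta_k\le a_{k-1}-a$, which proves both claims.
\end{proof}

\begin{proposition}\label{prop:rmp}
A pointwise distal extension is relatively measure-preserving.
\end{proposition}

\begin{proof}
The map $T(\omega,x)=(S\omega,\omega_1x)$ preserves $\PP\otimes\mu$. Let $\cF$ be the $\sigma$-algebra generated by $(\omega,\pi x)$, so that $T^{-1}\cF\subset\cF$. Fix a finite Borel partition $\xi$ of $X$. We claim that
\begin{equation}\label{eq:zero}
H(\xi\mid\xi_1^\infty\vee\cF)=0.
\end{equation}

Let $d$ witness pointwise distality and let $u_j$ be its coordinates. Enumerate the sets $\{u_j<1/l\}$, $j,l\in\N$, as $A_1,A_2,\dots$, and put $\eta^{(i)}=\{A_i,X\setminus A_i\}$. Given $\epsilon>0$, define
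\[
\cH_0=\xi_1^\infty\vee\cF,\qquad\cH_i=\cH_{i-1}\vee(\eta^{(i)})_{k_i}^\infty,
\]
where the $k_i$ are chosen recursively as follows. The $\sigma$-algebra $\cG=\cH_{i-1}\vee\xi$ satisfies $T^{-1}\cG\subset\cH_{i-1}\subset\cG$. Hence, with $\eta=\eta^{(i)}$,
\[
H(\xi\mid\cH_{i-1})-H(\xi\mid\cH_{i-1}\vee\eta_k^N)=H(\eta_k^N\mid\cH_{i-1})-H(\eta_k^N\mid\cG)\le\Delta_k(\eta,\cG).
\]
By Lemma \ref{lem:entropy}, we can choose $k=k_i$ so that the right side is at most $2^{-i}\epsilon$. Let $N\to\infty$ and sum over $i$. With $\cH_\infty=\bigvee_i\cH_i$, we get $H(\xi\mid\cH_0)\le\epsilon+H(\xi\mid\cH_\infty)$.

To prove \eqref{eq:zero}, it remains to see that $\cH_\infty$ is the full $\sigma$-algebra modulo null sets. Two points that it does not separate have the form $(\omega,x)$ and $(\omega,x')$ with $\pi x=\pi x'$. For each $i$, they satisfy $\one_{A_i}(w_nx)=\one_{A_i}(w_nx')$ for all large $n$. By Poincar\'e recurrence, for almost every $(\omega,x)$ and every $l$, the orbit $(w_nx)$ visits one of the sets $\{u_j<1/l\}$ infinitely often. These sets have diameter at most $2/l$ in each fiber. So for almost every $\omega$, all unseparated pairs from a conull subset of $X$ satisfy $\liminf d(w_nx,w_nx')=0$, and therefore $x=x'$. The relatively independent self-joining of $\PP\otimes\mu$ over $\cH_\infty$ is carried by unseparated pairs, and it disintegrates over $\omega$ into couplings over $Z$. It is thus carried by the diagonal, which proves \eqref{eq:zero}.

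The first part of Lemma \ref{lem:entropy} now gives $H(\xi_1\mid T^{-1}\cF)=H(\xi_1\mid\cF)$. For $A\in\xi$, the conditional probabilities of $T^{-1}A$ with respect to $T^{-1}\cF$ and $\cF$ therefore agree. With $z=\pi x$, they are $\mu_{\omega_1z}(A)$ and $\mu_z(\omega_1^{-1}A)$. Since $\xi$ was arbitrary, $g\mu_z=\mu_{gz}$ for $m\otimes\zeta$-a.e.\ $(g,z)$. The elements of $G$ whose action on $L^\infty(X)$ commutes with $\E_Z$ form a closed subgroup. It has full $m$-measure, so it equals $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:distal}]
We begin with the last assertion. Let $X\to Z$ be weakly mixing, and let $Y\to Z$ be a pointwise distal intermediate extension with metric $d$. Then $Y\to Z$ is ergodic, and it is relatively measure-preserving by Proposition \ref{prop:rmp}. Hence $X\times_ZY\to Z$ is ergodic, and so is $Y\times_ZY\to Z$. Moreover, $\nu\otimes_Z\nu$ is stationary.

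By the random ergodic theorem \cite{Ka}, the frequency of the times $n$ with $d(w_ny,w_ny')<\epsilon$ converges almost surely to the conditional probability of $\{d<\epsilon\}$ given the invariant sets. These sets are $Z$-measurable, so the limit is positive by Lemma \ref{lem:metric}(iii). Thus $\liminf d(w_ny,w_ny')=0$ almost surely. It follows that $\nu\otimes_Z\nu$ is carried by the diagonal, that is, $Y=Z$.

If $\pi$ is pointwise distal, then so is the weakly mixing extension $X\to\Xd$ of Theorem \ref{thm:edeko}. Hence $X=\Xd$, and (b) implies (c). Clearly (c) implies (a).

To prove that (a) implies (b), let $Y$ be any factor of $X$. Let $M\subset L^\infty(X)$ be an invariant $L^\infty(Y)$-module generated by the components of a bounded Borel map $f\colon X\to\R^r$, and let $M_y$ be their span in $L^\infty(\mu_y)$. For almost every $x$, the vector $f(x)$ lies in the support of $f_*\mu_y$, where $y$ is the image of $x$. For such $x$, the rule $e_x(a\cdot f)=a\cdot f(x)$ defines a functional of norm at most one on $M_y$. Put
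\[
d_M(x,x')=\|e_x-e_{x'}\|_{M_y^*}.
\]
This is a pseudometric over $Y$, which vanishes only if $f(x)=f(x')$. Fix $g\in G$. Since $M$ is invariant and $g\mu_y\sim\mu_{gy}$, composition with $g$ maps $M_{gy}$ isometrically onto $M_y$ for a.e.\ $y$. Also $f(gx)=A(y)f(x)$ almost everywhere for a Borel matrix function $A$, so the adjoint map sends $e_x$ to $e_{gx}$ for a.e.\ $x$. Hence $d_M(gx,gx')=d_M(x,x')$ for all pairs over $Y$.

Now let $(Y_\alpha)$ be a countable tower of isometric extensions from $Z$ to $X$. For each $\alpha$, choose countably many such $L^\infty(Y_\alpha)$-modules with dense union in $L^2(Y_{\alpha+1})$. For each resulting $d_M$, with coordinates $u_j$, and each $l\in\N$, form the function $\min\{j:u_j<1/l\}$. Enumerate all these functions as $\tau_1,\tau_2,\dots$ and put
\[
d(x,x')=\sum_i2^{-i}\,\one[\tau_i(x)\ne\tau_i(x')].
\]
This is a separable pseudometric. For all pairs $x\ne x'$ over $Z$, the first level of the tower that separates them is a successor $\alpha+1$. Then $d_M(x,x')\ge2/l$ for one of the chosen modules over $Y_\alpha$ and some $l$. Given $\omega$, we remove a null set so that every $w_n$ preserves every $d_M$. The corresponding $\tau_i$ then separates $w_nx$ from $w_nx'$ for all $n\ge0$. So $d$ is a metric and $d(w_nx,w_nx')\ge2^{-i}$, which proves (b).
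\end{proof}

\begin{corollary}\label{cor:coefficients}
Let $q\colon E\to V$ be an equivariant Borel map of standard Borel $G$-spaces. Let $\rho$ be a Borel function on $E\times_VE$ that is a separable metric on each fiber, and assume that $\inf_{g\in G}\rho(ge,ge')>0$ whenever $e\ne e'$ lie in the same fiber. If $\pi$ is weakly mixing and $f\colon X\to E$ and $f_0\colon Z\to V$ are measurable equivariant maps with $q\circ f=f_0\circ\pi$, then $f$ factors through $\pi$.
\end{corollary}

\begin{proof}
The factor $(Z\times_VE,(\pi,f)_*\mu)$ is pointwise distal over $Z$, so it equals $Z$.
\end{proof}

For $G$-invariant $\rho$, this conclusion is the definition of \textbf{relative metric ergodicity} in \cite{BF}.

\section{The relative dichotomy for decay of correlations}\label{sec:dichotomy}

We now turn to the extensions that are isometric only on average.

\begin{definition}
A pseudometric $d$ over $Z$ is \textbf{harmonic} if it is bounded and $Pd=d$ holds $\lambda$-a.e. It \textbf{generates} $X$ if the only intermediate factor over which it is trivial is $X$. The extension $\pi$ is \textbf{$m$-isometric} if it has a generating harmonic pseudometric, and \textbf{$m$-distal} if it is a tower of $m$-isometric extensions. It is \textbf{decorrelating} if \eqref{eq:decor} holds for all $\phi,f\in L^\infty(X)$.
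\end{definition}

By \eqref{eq:coord}, $d$ generates $X$ precisely when $Z$ and the translates of the coordinates of $d$ generate the $\sigma$-algebra of $X$.

\begin{theorem}\label{thm:dichotomy}
The following are equivalent.
\begin{enumerate}
\item[(a)] $\pi$ is decorrelating.
\item[(b)] Every harmonic pseudometric over $Z$ is trivial.
\item[(c)] The only intermediate factor that is $m$-isometric over $Z$ is $Z$.
\end{enumerate}
\end{theorem}

The proof takes a weak limit of two-point correlations and turns it into a harmonic pseudometric. We first record the basic properties of such pseudometrics, and then a fiberwise form of the familiar representation of positive kernels.

\begin{lemma}\label{lem:harmonic}
\begin{enumerate}
\item[(i)] A harmonic pseudometric $d$ satisfies $Pd=d$ for all pairs.
\item[(ii)] If $U'\le U$ and $V$ are factors of a stationary action and $U\to U'$ is $m$-isometric, then so is $U\vee V\to U'\vee V$.
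\item[(iii)] If $\supp(m)$ generates a dense subsemigroup of $G$, then every generating harmonic pseudometric is a metric.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) With $\tau=\min\{j:u_j<\epsilon\}$, we have for all pairs
\[
Pd(x,x')\le2\epsilon+(\sup d)\,m\{g:\tau(gx)\ne\tau(gx')\}.
\]
The space of measurable maps $(G,m)\to\N$ is separable for convergence in measure. Hence $Pd$ is separable on fibers. Apply Lemma \ref{lem:metric}(ii) to the pseudometric $d+Pd$ and the function $d-Pd$.

(ii) Pull a generating harmonic pseudometric back to $U\vee V$, and restrict it to pairs over $U'\vee V$. It remains harmonic by (i), and it generates $U\vee V$ by \eqref{eq:coord}.

(iii) Let $\Sigma$ be the $\sigma$-algebra generated by $\pi$ and the $u_j$, and let $\theta$ be the relatively independent coupling over $\Sigma$. By (i), $Pd=d=0$ holds $\theta$-a.e. Hence $u_j\circ g$ is $\Sigma$-measurable for $m$-a.e.\ $g$. The elements $g$ with $g^{-1}\Sigma\subset\Sigma$ modulo null sets thus form a closed subsemigroup of full measure, which must be $G$. So $\Sigma$ is a factor, and it is everything because $d$ is generating. Therefore $\pi$ and the $u_j$ separate the points of a conull set.
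\end{proof}

\begin{lemma}\label{lem:kernel}
Let $k\in L^\infty(\lambda)$ be symmetric with $|k|\le1$, and assume that $\int k\,(\psi\otimes\psi)\dd\lambda\ge0$ for all $\psi\in L^\infty(X)$. Then there is a Borel map $\Phi$ from $X$ to the unit ball of $\ell^2$ such that $k(x,x')=\langle\Phi(x),\Phi(x')\rangle$ holds $\lambda$-a.e.
\end{lemma}

\begin{proof}
Let $\psi_1,\psi_2,\dots$ be the indicators of a countable algebra generating the Borel sets. Their rational span $\mathcal D$ is dense in every $L^1(\mu_z)$. Put
\[
B_z(\psi,\psi')=\int k\,(\psi\otimes\psi')\dd(\mu_z\otimes\mu_z).
\]
Apply the hypothesis to products of elements of $\mathcal D$ with indicators of subsets of $Z$. It follows that, for almost every $z$,
\[
0\le B_z(\psi,\psi)\le\|\psi\|_{L^1(\mu_z)}^2\qquad\text{for all }\psi\in L^1(\mu_z).
\]
Apply the Gram--Schmidt procedure for $B_z$ to $(\psi_j)$, replacing vectors of length zero by $0$. We obtain finite linear combinations $e_{j,z}$ of the $\psi_i$, with coefficients that are Borel in $z$. For $x$ over $z$, define
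\[
\Phi_j(x)=\int k(x,x')e_{j,z}(x')\dd\mu_z(x').
\]
For a finitely supported rational vector $a$, the Cauchy--Schwarz inequality gives
\[
\Big|\int\sum_ja_j\Phi_j\,\psi\dd\mu_z\Big|=\Big|B_z\Big(\psi,\sum_ja_je_{j,z}\Big)\Big|\le\|a\|_2\|\psi\|_{L^1(\mu_z)}.
\]
Hence $|\sum_ja_j\Phi_j|\le\|a\|_2$ almost everywhere, and $\Phi=(\Phi_j)$ has norm at most one almost everywhere. Finally, for $\psi,\psi'\in\mathcal D$ we have $B_z(\psi,\psi')=\sum_jB_z(\psi,e_{j,z})B_z(\psi',e_{j,z})$. So $k$ and $\langle\Phi(x),\Phi(x')\rangle$ define the same form on almost every fiber, and they agree almost everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dichotomy}]
Put $A_N=\frac1N\sum_{n=1}^NP^n$. In \eqref{eq:decor} it suffices to consider $\phi$ with $\E_Z\phi=0$. For such $\phi$, the $N$th average in \eqref{eq:decor} equals
\[
\int A_N(f\otimes f)\,(\phi\otimes\phi)\dd\lambda.
\]

(a)$\Rightarrow$(b). Let $d$ be harmonic, and let $|\phi|,|\psi|\le1$ with $\E_Z\phi=0$. For bounded $f,f'$ and $g\in G$,
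\[
\Big|\int\big((f\otimes f')\circ g\big)\,(\phi\otimes\psi)\dd\lambda\Big|\le\|f'\|_\infty\,\|\Cov_Z(\phi,f\circ g)\|_{L^2}.
\]
Take $F$ as in Lemma \ref{lem:metric}(iv). By (a), $\int A_NF\,(\phi\otimes\psi)\dd\lambda\to0$. Since $A_Nd=d$ and each $m^{*n}*\lambda$ is a coupling over $Z$, we also have $\int|d-A_NF|\dd\lambda\le\epsilon$. As $\epsilon$ is arbitrary, $\int d\,(\phi\otimes\psi)\dd\lambda=0$. This means that $d$ agrees $\lambda$-a.e.\ with a function of the second variable. By symmetry it agrees with a function of $z$, so it is trivial.

(b)$\Rightarrow$(a). Suppose that \eqref{eq:decor} fails for some $\phi$ and $f$ with $\E_Z\phi=0$ and $|f|\le1$. Along a subsequence, $A_N(f\otimes f)$ converges weak$^*$ in $L^\infty(\lambda)$ to a function $k$ with
\begin{equation}\label{eq:positive}
\int k\,(\phi\otimes\phi)\dd\lambda>0.
\end{equation}
Because $\lambda$ is nonsingular, $P$ is the adjoint of the operator $u\mapsto\mathrm d(m*(u\lambda))/\mathrm d\lambda$ on $L^1(\lambda)$. It is therefore weak$^*$ continuous. Since $\|PA_N-A_N\|\le2/N$, we obtain $Pk=k$.

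The hypotheses of Lemma \ref{lem:kernel} hold for $A_N(f\otimes f)$ and pass to the limit. We may thus take $k(x,x')=\langle\Phi(x),\Phi(x')\rangle$ everywhere. Then $Pk(x,x')=\langle\Psi(x),\Psi(x')\rangle$, where $\Psi(x)$ is the element $g\mapsto\Phi(gx)$ of the separable space $L^2(G,m;\ell^2)$. Both $k$ and $Pk$ are continuous for the pseudometric
\[
\|\Phi(x)-\Phi(x')\|+\|\Psi(x)-\Psi(x')\|.
\]
By Lemma \ref{lem:metric}(ii), $Pk=k$ holds for all pairs, including those on the diagonal. Consequently
\[
D(x,x')=\|\Phi(x)-\Phi(x')\|^2=k(x,x)+k(x',x')-2k(x,x')
\]
satisfies $PD=D$ for all pairs.

Jensen's inequality gives $P\sqrt D\le\sqrt D$. Hence the pseudometrics $P^n\sqrt D$ decrease to a pseudometric $d$ with $Pd=d$. Since $D/2\le\sqrt D$, we have
\[
D/2\le d\le\sqrt D.
\]
The upper bound shows that $d$ is bounded and separable, hence harmonic. The lower bound shows that $d$ is nontrivial, because $\int D\,(\phi\otimes\phi)\dd\lambda=-2\int k\,(\phi\otimes\phi)\dd\lambda\ne0$ by \eqref{eq:positive}.

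(b)$\Rightarrow$(c). A generating harmonic pseudometric of a nontrivial intermediate extension pulls back to a nontrivial harmonic pseudometric on $X$.

(c)$\Rightarrow$(b). Let $d$ be harmonic with coordinates $u_j$, and let $p\colon X\to Y$ be the factor generated by $Z$ and all $u_j\circ g$. Write $u_j=u_j'\circ p$ and put $d'(y,y')=\sup_j|u_j'(y)-u_j'(y')|$. Then $d=d'\circ(p\times p)$ for the pairs from a conull Borel set $X_0$. On a conull Borel subset of $p(X_0)$, the function $d'$ is therefore a harmonic pseudometric over $Z$. It generates $Y$ by construction. So $Y=Z$ by (c), and $d$ is trivial by \eqref{eq:coord}.
\end{proof}

The dichotomy locates decay of correlations among the other mixing properties.

\begin{corollary}\label{cor:chain}
For extensions of stationary actions,
\[
m\text{-proximal}\implies\text{join-ergodic}\implies\text{decorrelating}\implies\text{weakly mixing}.
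\]
A weakly mixing extension that is relatively measure-preserving is decorrelating. If $m$ is symmetric and the action $X$ is decorrelating, then $X\times X$ is ergodic.
\end{corollary}

\begin{proof}
Let $\theta=\int\mu_\omega\otimes_Z\mu_\omega\dd\PP$. This coupling is stationary because $\mu_\omega=\omega_1\mu_{S\omega}$. On $\Omega\times X$ with the measure $\int\delta_\omega\otimes\mu_\omega\dd\PP$, let $\cG_n$ be generated by $\omega_1,\dots,\omega_n$ and $\pi x$. Given $\omega_1,\dots,\omega_n$, the law of $x$ is $\omega_1\cdots\omega_n\mu$. Since $g\lambda=g\mu\otimes_Zg\mu$, martingale convergence gives
\begin{equation}\label{eq:join}
\int f\otimes f'\dd(m^{*n}*\lambda)=\E\big[\E(f\mid\cG_n)\E(f'\mid\cG_n)\big]\longrightarrow\int f\otimes f'\dd\theta
\end{equation}
for bounded $f,f'$.

Suppose that $\pi$ is $m$-proximal. Then $\theta$ is the diagonal coupling, so we must show that a bounded invariant function $f$ on $X$ is $Z$-measurable. The signed measure $\pi_*(f\mu)=(\E_Zf)\zeta$ is stationary. Hence $\E_Zf$ is fixed by the adjoint of the contraction $P$ on $L^2(Z)$, and thus by $P$. It is therefore invariant, and we may assume $\E_Zf=0$. For $f'=f$, the left side of \eqref{eq:join} is then $\int f\otimes f\dd\lambda=0$, while the limit is $\int f^2\dd\mu$. So $f=0$.

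Suppose that $\pi$ is join-ergodic, and let $d$ be harmonic. By Lemma \ref{lem:harmonic}(i) and \eqref{eq:variance}, $d$ agrees $\theta$-a.e.\ with a function of $z$. This function is zero, since $\theta$ is an average of squares of measures on separable fibers. By \eqref{eq:join} and Lemma \ref{lem:metric}(iv),
\[
\int d\dd\lambda=\int d\dd(m^{*n}*\lambda)\longrightarrow\int d\dd\theta=0.
\]
So $d$ is trivial, and $\pi$ is decorrelating.

Suppose that $\pi$ is decorrelating. Let $Y\to Z$ be a nonsingular extension such that $\int g^{-1}\nu_{gz}\dd m(g)=\nu_z$ almost everywhere, and let $F$ be a bounded invariant function on $X\times_ZY$. Put
\[
d(x,x')=\int|F(x,y)-F(x',y)|\dd\nu_z(y),\qquad z=\pi x=\pi x'.
\]
Then $d(gx,gx')$ is almost everywhere the integral of the same function against $g^{-1}\nu_{gz}$. So $d$ is harmonic, hence trivial, and $F$ depends only on $y$. The condition on $Y$ holds if $Y\to Z$ is relatively measure-preserving, which gives weak mixing. It also holds if $Z$ is a point, $m$ is symmetric and $Y=X$, which gives the last claim.

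Finally, let $\pi$ be weakly mixing and relatively measure-preserving. Then $\lambda$ is stationary and $X\times_ZX\to Z$ is ergodic. By \eqref{eq:variance}, a harmonic pseudometric is invariant. It is thus a function of $z$, and so it is trivial.
\end{proof}

\begin{remark}
If $m(\{e\})>0$, then $\|m^{*(n+1)}-m^{*n}\|\to0$, so every weak$^*$ limit point of $P^n(f\otimes f)$ is fixed by $P$. The proof of Theorem \ref{thm:dichotomy} then shows that the averaging over $n$ in \eqref{eq:decor} can be omitted.
\end{remark}

\section{The refined structure theorem}\label{sec:main}

The two preceding sections combine to give the main result.

\begin{theorem}\label{thm:main}
Let $\pi\colon X\to Z$ be an extension of stationary $(G,m)$-actions. There are factors $Z\le\Xd\le\Xh\le X$ with the following properties.
\begin{enumerate}
\item[(i)] $\Xh$ is the smallest intermediate factor over which $X$ is decorrelating, and the largest one that is $m$-distal over $Z$. The extension $\Xh\to\Xd$ is $m$-distal.
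\item[(ii)] $\Xd$ is the smallest intermediate factor over which $X$ is weakly mixing, and the largest one that is pointwise distal over $Z$. The extension $\Xd\to Z$ is distal and relatively measure-preserving. The extension $X\to\Xd$ satisfies the conclusion of Corollary \ref{cor:coefficients}, so it is relatively metrically ergodic.
\item[(iii)] If $\pi$ is relatively measure-preserving, then $\Xh=\Xd$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $\Xd$ from Theorem \ref{thm:edeko}. It is pointwise distal over $Z$ by Theorem \ref{thm:distal}. Let $U$ and $Y$ be intermediate factors such that $U\to Z$ is pointwise distal and $X\to Y$ is weakly mixing. We can realize $U\vee Y$ on $U\times_ZY$, and the metric of $U$ shows that $U\vee Y\to Y$ is pointwise distal. Hence $U\le Y$ by Theorem \ref{thm:distal}. Taking $U=\Xd$ or $Y=\Xd$ gives the two extremal properties. Together with Corollary \ref{cor:coefficients}, this proves (ii).

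Next, put $Y_0=Z$. As long as $X\to Y_\alpha$ is not decorrelating, Theorem \ref{thm:dichotomy} provides a strictly larger factor $Y_{\alpha+1}$ that is $m$-isometric over $Y_\alpha$. At limit ordinals, take the factor generated by the earlier ones. By separability of $L^2(X)$, the construction stops at a countable ordinal. Its last term $\Xh$ is $m$-distal over $Z$, and $X\to\Xh$ is decorrelating.

Let $(U_\alpha)$ be any tower of $m$-isometric extensions over $Z$ inside $X$, and let $X\to Y$ be decorrelating with $Y\ge Z$. If $U_\alpha\le Y$, then $U_{\alpha+1}\vee Y\to Y$ is $m$-isometric by Lemma \ref{lem:harmonic}(ii). Theorem \ref{thm:dichotomy} then gives $U_{\alpha+1}\le Y$. By transfinite induction, the whole tower lies in $Y$. This proves both extremal properties of $\Xh$.

By Corollary \ref{cor:chain}, $X\to\Xh$ is weakly mixing, so $\Xd\le\Xh$. If we start the construction from $\Xd$ instead of $Z$, minimality shows that it again ends in $\Xh$. Thus $\Xh\to\Xd$ is $m$-distal, which completes (i).

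If $\pi$ is relatively measure-preserving, the Radon--Nikodym derivatives of $\mu$ are $Z$-measurable, hence $\Xd$-measurable. So $X\to\Xd$ is relatively measure-preserving and weakly mixing. It is decorrelating by Corollary \ref{cor:chain}, and (iii) follows.
\end{proof}

\begin{remark}\label{rem:PI}
Suppose that $m$ is admissible, by which we mean that it is spread out and that its support generates $G$ as a semigroup. Let $B$ be the Poisson boundary. The conditional measures of a stationary action $Y$ depend only on the boundary point $b$ of $\omega$. Following \cite{FG}, form $Y^*=(Y\times B,\int\nu_b\otimes\delta_b\dd b)$. It is generated by $Y$ and $B$, it is $m$-proximal over $Y$, and it is relatively measure-preserving over $B$.

If $Y$ is $m$-distal, then $Y^*\to B$ is $m$-distal by Lemma \ref{lem:harmonic}(ii), and hence distal by Theorem \ref{thm:main}(iii). \emph{So $m$-distal actions are PI.}

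The passage from $Y$ to $Y^*$ turns $m$-proximal extensions into isomorphisms, by their definition. It turns isometric extensions into isometric extensions, since the same module generators can be used. \emph{So $Y^*\to B$ is distal whenever $Y$ is PI.}
\end{remark}

\section{Sharpness}\label{sec:examples}

In both examples, $G$ is countable and $m$ is symmetric with generating support. Hence $m$ is admissible, and stationary measures are automatically nonsingular. The first example shows that $m$-isometric extensions cannot be assembled from the previously known building blocks.

\begin{example}\label{ex:one}
Let $W$ be the space of ends of the Cayley tree of the free group $F_2$, and let $\nu$ be the exit distribution of the simple random walk. Let $\mathcal S$ be the group of measurable maps $W\to S_3$, and let $X$ be the set of measurable maps $W\to\{1,2,3\}$, both modulo null sets. Each carries the complete separable metric
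\[
d(x,x')=\nu\{w:x(w)\ne x'(w)\}.
\]
For $\sigma\in\mathcal S$ and $i\in\{1,2,3\}$, write $\sigma i\in X$ for the map $w\mapsto\sigma(w)i$. Let $C\cong S_3^4$ be the subgroup of maps that depend only on the first letter of $w$. The group $F_2$ acts on $\mathcal S$ and $X$ by translation, and $C$ acts by pointwise left multiplication.

Let $G\le\mathcal S\rtimes F_2$ be generated by $C$ and $F_2$. Let $m$ be the law of $chc'$, where $c,c'$ are uniform in $C$, $h$ is uniform among the two generators and their inverses, and the three are independent. Then $m$ is symmetric and finitely supported. Since $\nu$ is stationary for the simple random walk, $d$ satisfies \eqref{eq:harm} for all $x,x'\in X$. Every stationary measure on $X$ thus defines an $m$-isometric action.

\emph{The measure.} Write $\omega_k=c_kh_kc_k'$ and $v_n=h_1\cdots h_n$, and let $b\in W$ be the limit of $(v_n)$. For $\sigma\in\mathcal S$,
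\[
(\omega_1\cdots\omega_n\sigma)(w)=\Pi_n(w)\,\sigma(v_n^{-1}w),\qquad\Pi_n(w)=\prod_{k=1}^nc_k(v_{k-1}^{-1}w)\,c_k'(v_k^{-1}w).
\]
The first letter of $v^{-1}w$ is the direction of $w$ as seen from the vertex $v$. Fix $w_0\in W$, which almost surely differs from $b$. For $w\ne b$ and large $n$, the ends $w$ and $w_0$ lie in the same direction from $v_n$. Hence $\Pi_n(w)\Pi_n(w_0)^{-1}$ is eventually constant, with a limit $\sigma_\omega(w)$.

The action of $G$ is continuous and commutes with right multiplication by constants. Therefore $\sigma_\omega S_3=\omega_1\sigma_{S\omega}S_3$. Let $\tau\in S_3$ be uniform and independent of $\omega$. Then the law $\hat\mu$ of $\sigma=\sigma_\omega\tau$ is stationary, and so is the law $\mu$ of $\sigma1$. The conditional measures of $\mu$ are
\[
\mu_\omega=\tfrac13(\delta_{\sigma_\omega1}+\delta_{\sigma_\omega2}+\delta_{\sigma_\omega3}).
\]

\emph{The conditional law of $\sigma2$ given $\sigma1$ has no atoms.} Condition on the path $(v_n)$. Every edge leaving its range determines a cylinder of ends, which we call a cell. The cells partition the noncompact set $W\setminus\{b\}$, so there are infinitely many. Every $\Pi_n$ is constant on each cell. If a cell leaves the range at $v_{k-1}$, then the value of $c_k$ in its direction enters $\Pi_n$, for $n\ge k$, exactly once on that cell and on no other cell. So the values of $\Pi_n$ on any given finite set of cells are independent and uniform once $n$ is large.

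The elements $\Pi_n\Pi_n(w_0)^{-1}\tau$ and $\Pi_n\tau$ have the same conditional law. Hence the values of $\sigma$ on the cells are independent and uniform. Given the path and $\sigma1$, the map $\sigma2$ therefore involves infinitely many independent fair binary choices. This proves the claim.

\emph{The measure $\hat\mu$ is ergodic.} Fix $\sigma_0\in\mathcal S$. For Borel sets $A\subset W$ we have $v_n\nu(A)\to\one_A(b)$ almost surely, and $v_n^{-1}$ has the same law as $v_n$. So there are constants $\tau_n\in S_3$, depending only on $v_n$, such that $d(\sigma_0\circ v_n^{-1},\tau_n)\to0$ in probability. Because of the last factor $c_n'$, the elements $\Pi_n\tau_n$ and $\Pi_n\tau$ have the same law, and this law tends to $\hat\mu$. Thus $m^{*n}*\delta_{\sigma_0}\to\hat\mu$ weakly for every $\sigma_0$. It follows that $\hat\mu$ is the only stationary probability measure on $\mathcal S$, so it is ergodic. Hence so is $\mu$.

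\emph{Every strictly PI factor of $(X,\mu)$ is $m$-proximal.} Otherwise, consider the first level $Y_1$ of its tower that is not $m$-proximal. This is a successor level, isometric over an $m$-proximal factor $Y_0$. By Theorem \ref{thm:distal}, $Y_1\to Y_0$ is relatively measure-preserving. Let $p\colon X\to Y_1$ be the factor map.

The event $\{p(\sigma1)=p(\sigma2)\}$ is invariant, so its $\hat\mu$-measure is $0$ or $1$. By right invariance of $\hat\mu$, this measure is the same for all pairs of distinct colors. It cannot be $1$, because $Y_1$ is not $m$-proximal. So $p$ is injective on the atoms of $\mu_\omega$, that is, $p$ is $m$-proximal. By Corollary \ref{cor:chain} and Theorem \ref{thm:dichotomy}, the metric $d$ is trivial over $Y_1$. Hence $X=Y_1$.

Thus the factor map $q\colon X\to Y_0$ is relatively measure-preserving. The measures $\omega_1\cdots\omega_n\mu$ then all have the disintegration $(\mu_y)$ over $Y_0$. In the limit, $\mu_\omega=\int\mu_y\dd(q_*\mu_\omega)(y)=\mu_{q(\sigma1)}$, since $Y_0$ is $m$-proximal. So $\sigma2$ lies in a three-element set determined by $\sigma1$. This contradicts the absence of atoms proved above.

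Since $d$ is a harmonic metric, $X$ is decorrelating over no proper factor. As $X$ is not $m$-proximal, it is not decorrelating over any strictly PI factor.
\end{example}

The second example shows that decay of correlations cannot be upgraded to join-ergodicity, even if every PI action is admitted as the structured part. Adding invariant noise to a boundary is an idea from \cite[Example 11]{FG}.

\begin{example}\label{ex:two}
The lamplighter group $L=(\Z/2\Z)\wr\Z^3$ acts on $\{\pm1\}^{\Z^3}$. Let $m_0$ be uniform on the six unit translations and the flip $t$ at the origin. Put
\[
G=\bigoplus_{k\ge1}L,\qquad m=\sum_{k\ge1}2^{-k}m_0^{(k)},
\]
where $m_0^{(k)}$ is the copy of $m_0$ in the $k$th summand. Then $G$ acts on $K=\{\pm1\}^{\N\times\Z^3}$, the $k$th summand acting on the $k$th block of coordinates. By transience, $\omega_1\cdots\omega_n\one$ converges to a configuration with independent blocks. It depends only on the point $b$ of the Poisson boundary $B$, and we call it $\eta_b$.

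Let $y\in K$ be independent of $\omega$ and have independent coordinates, with $y(k,v)=-1$ with probability $2^{-k}$. Denote its law by $\beta$. We have $g(\eta y)=(g\eta)(\bar gy)$, where the translation part $\bar g$ of $g$ preserves $\beta$. Hence the law $\mu_0$ of $x=\eta_by$ is stationary. It is a product, over the blocks, of $m_0$-stationary measures. Let $G$ act on $X=K\times\{\pm1\}$ by
\[
g(x,\kappa)=(gx,c(g,x)\kappa),\qquad c(g,x)=\prod_k(gx)(k,0)\,x(k,0).
\]
Only finitely many factors of this product differ from $1$. The product $\mu$ of $\mu_0$ with the uniform measure is stationary. Its conditional measure $\mu_b$ is the law of $(\eta_by,\kappa)$ for fixed $b$.

\emph{Every PI factor $p\colon X\to Y$ is $m$-proximal.} On $X^*$, the function $\chi=\kappa\prod_ky(k,0)$ is well defined by the Borel--Cantelli lemma. An element $g$ multiplies it by $c(g,\eta_b)$. In the coordinates $(b,\chi,y)$, the action $X^*$ is therefore the product of a two-point extension $\tilde B$ of $B$ with the measure-preserving action $(K,\beta)$.

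The latter is weakly mixing, since all orbits in the index set are infinite. It is thus decorrelating by Corollary \ref{cor:chain}. It follows that $X^*\to\tilde B$ is decorrelating: condition \eqref{eq:decor} is immediate for product functions, and it extends to all bounded functions by approximation and stationarity. By Remark \ref{rem:PI}, $Y^*\to B$ is distal. Theorem \ref{thm:main}(ii), applied to $X^*\to B$, now gives $Y^*\le\tilde B$. In other words, $p(x,\kappa)$ is a function of $(b,\chi)$.

Let $t_k\in G$ be the $k$th copy of $t$. For fixed $b$, its action on $X$ flips both $y(k,0)$ and $\kappa$. It therefore preserves $\chi$ and the measure class of $\mu_b$, so $p\circ t_k=p$ almost everywhere. Let $f$ be bounded and $Y$-measurable, and put $u(x)=f(x,1)-f(x,-1)$. Then $u\circ t_k=-u$ for all $k$. Stationarity of the $k$th block gives $t_k\mu_0\le7\mu_0$. If $u'$ depends on finitely many blocks and $k$ is large, it follows that
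\[
2\|u\|_{L^1}=\|u\circ t_k-u\|_{L^1}\le8\|u-u'\|_{L^1}.
\]
Hence $u=0$. So $p$ does not depend on $\kappa$, and it is a function of $b$ alone. This says that $Y$ is $m$-proximal.

For such a factor $Y$, the stationary self-join of $X$ over $Y$ is $\int\mu_b\otimes\mu_b\dd b$. It carries the invariant function
\[
\chi\chi'=\kappa\kappa'\prod_kx(k,0)\,x'(k,0),
\]
which is not $Y$-measurable. So $X$ is not join-ergodic over any PI factor.

On the other hand, consider the factor $\Xh$ for the extension of $X$ over a point. It is PI by Remark \ref{rem:PI}, hence $m$-proximal, and hence decorrelating. Since it is also $m$-distal, it is trivial by Theorem \ref{thm:dichotomy}. Thus $X$ is decorrelating.
\end{example}

\end{document}
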